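# Degree growth and failures of singularity confinement: the case of arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study deautonomisations of integrable three-point mappings whose coefficients are arbitrary sequences. Under a condition on the first few degrees, which we verify for the standard discrete Painlevé forms, the autonomous degrees are the smallest possible. Moreover, the degree of every iterate equals the product of the squared intervals between successive failures of confinement, up to a bounded factor per interval. It follows that the algebraic entropy vanishes exactly when these failures have density zero. Growth bounded by a multiple of $n^4$ forces the confinement conditions to hold from some time on, and this threshold is sharp. All higher polynomial exponents occur, as does intermediate growth.

&nbsp;

Singularity confinement [1] was the tool with which many discrete Painlevé equations were first obtained [2], by deautonomising mappings of the QRT family [3]. Hietarinta and Viallet [4] then exhibited confining mappings with chaotic dynamics, and attention turned to the growth of the degrees of the iterates, measured by the algebraic entropy [5]. Ohta, Tamizhmani, Grammaticos and Ramani [6] compared the two criteria on nine mappings. Their computations showed that the confinement conditions, imposed at every step, give back the autonomous degrees. They also asserted that any other singularity pattern would destroy integrability.

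Much of this has since been proved, under assumptions on the way the mapping depends on time. Takenawa [7] showed that the equations of Sakai's classification [8] have at most quadratic growth. Mase [9] proved a converse for mappings with unbounded degrees and a space of initial conditions on which the linear action is the same at each step. His setting covers the late confinements of [10]; see also [11]. Halburd [12] computed degrees exactly from singularity patterns, confined or not. Halburd and Korhonen [13] showed, for a family containing mapping (2) below, that polynomial growth forces the confinement conditions when the coefficients are rational in $n$. There are also general results for twisted rational maps [14] and for independent random compositions [15]. Without some regularity in time, Mase [9] observed that one can manufacture very irregular growth by mixing different maps.

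The aim of this paper is to determine the growth for the mappings of [6] when no regularity in time is assumed. A singularity may be confined at once, late or never, and the choice may change at every step. We use the intersection form on the Picard–Manin space [16]. The idea of deriving global lower bounds from a few degrees through its hyperbolic geometry is due, for a single map, to Xie [17]. The new ingredients are a positive formula for the excess over the autonomous degrees and a convexity property which prevents successive failures from compensating one another.

We first fix the setting. A three-point mapping is a recurrence
$$x_{n+1}=\frac{\alpha_n(x_n)\,x_{n-1}+\beta_n(x_n)}{\alpha'_n(x_n)\,x_{n-1}+\beta'_n(x_n)},\qquad n\in\mathbb Z,\tag{1}$$
where the four complex polynomials have no common factor and a nonzero determinant. Their largest degree $k_n$ is assumed to be bounded by some $k$. Let $d(m,n)$ be the degree of $x_n$ as a function of $x_{m+1}$ when $x_m$ is a generic constant, and put $d_n=d(0,n)$.

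We compare these degrees with a reference sequence
$$\bar d_j=\frac{\kappa}{2pq}\,j^2+\pi_j,\qquad \kappa>0,$$
where $\pi$ is the sum of a $p$-periodic and a $q$-periodic sequence. We require $\bar d$ to be even, integer-valued, zero at $j=0$ and positive elsewhere. In each example it will be the degree sequence of the autonomous mapping. With $N=p+q$, our only hypothesis is that, for all $n$,
$$d(n,n+j)=\bar d_j\quad(0\le j<N),\qquad d(n,n+N)\ge\bar d_N.\tag{H}$$
Call the time $n$ *regular* if $d(a,b)=\bar d_{b-a}$ whenever $n\le a\le b\le n+N+1$, and a *defect* otherwise. In the examples, the defects are exactly the times at which the confinement conditions fail.

Given $n\ge m+N$, let $t_1<\dots<t_r$ be the defects in $[m,n-N-1]$. Put $t_0=m-1$ and $t_{r+1}=n-N$, and define the gaps $g_i=t_{i+1}-t_i$. Our result is the following.

*Assume* (H). *Then*
$$d(m,n)\ge \bar d_{n-m},\tag{I}$$
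*and for $n>m+N$ equality holds if and only if $r=0$. Moreover, there are positive constants $\theta$ and $C$, depending only on $\bar d,p,q,k$, such that*
$$\theta\prod_{i=0}^r\bigl(1+\theta g_i^2\bigr)\ \le\ d(m,n)\ \le\ \prod_{i=0}^r\bigl(Cg_i^2\bigr).\tag{II}$$

We shall first verify (H) for the nine mappings of [6], numbered as they are there, and then give the proof.

The verification uses standard facts about base points. Let $\Pi_n$ be $\mathbb P^1\times\mathbb P^1$ with coordinates $(x_n,x_{n+1})$, so that step $n$ maps $\Pi_{n-1}$ to $\Pi_n$. We identify divisor classes on the blow-ups of these planes by pull-back. Let $h_n$ be the class of a generic level curve of $x_n$. Then
$$h_n^2=0,\qquad h_n\cdot h_{n+1}=1,\qquad h_m\cdot h_n=d(m,n).$$

Suppose the determinant of (1), regarded as a form of degree $2k_n$, vanishes to order $l$ at some value of $x_n$, with local parameter $\tau$. By the Smith normal form the step reads $yy'=\tau^l$ there, where $y$ and $y'$ are fibre coordinates homographic in $x_{n-1}$ and $x_{n+1}$ respectively. Its base points above this value are the first $l$ successive infinitely near points of the curve $y=0$. Those of the inverse are the first $l$ points of $y'=0$. In total, step $n$ has a set $A_n$ of $2k_n$ base points in $\Pi_{n-1}$, and its inverse has a set $B_n$ of $2k_n$ base points in $\Pi_n$.

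Write $e_Z$ for the total exceptional class of a point $Z$. Each $Z\in A_n$ has a partner $Z'\in B_n$ above the same value of $x_n$, with $e_Z+e_{Z'}=h_n$. All other points, infinitely near ones included, are carried bijectively from $\Pi_{n-1}$ to $\Pi_n$ and keep their classes. Finally,
$$h_{n+1}=h_{n-1}+k_nh_n-\sum_{Z\in A_n}e_Z.$$
The multiplicities $\mu_Z=h_0\cdot e_Z$, which vanish on $\Pi_0$, therefore obey
$$d_{n+1}=d_{n-1}+k_nd_n-\sum_{Z\in A_n}\mu_Z,\qquad \mu_{Z'}=d_n-\mu_Z.\tag{R}$$
In particular the points of $B_1$ have multiplicity 1. A point created in $B_n$ keeps its multiplicity until it falls into some $A_j$, and we then say that it is *absorbed* at step $j$. Since the coefficients are arbitrary, it suffices to compute from time 0. We write $v=1/x_2$.

The simplest example is
$$x_{n+1}+x_{n-1}=\frac{a_nx_n+b_n}{x_n^2},\qquad b_n\ne0.\tag{2}$$
Here $k_n=2$. The set $B_n$ lies above $(0,\infty)$ and $A_{n+1}$ above $(\infty,0)$, so no point is absorbed at the step following its creation. Rule (R) gives $d_2=2$, $d_3=5$ and $d_4=12-\nu$, where $\nu\le4$ is the number of points of $B_1$ absorbed at step 3. Hence (H) holds with $\bar d_j=\lceil j^2/2\rceil$ and $(p,q)=(2,1)$, and time 0 is regular exactly when $\nu=4$.

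The set $B_1$ consists of the first four points of the curve $v=x_1^2/(b_1+a_1x_1)$. Step 2 is a local isomorphism there, with $x_1=-x_3+a_2v+O(v^2)$. It turns this curve into
$$v=x_3^2/b_1+(a_1-2a_2)x_3^3/b_1^2+O(x_3^4).$$
The set $A_3$ consists of the first four points of $v=x_3^2/b_3-a_3x_3^3/b_3^2+O(x_3^4)$. Thus time 0 is regular if and only if $b_3=b_1$ and $a_3-2a_2+a_1=0$, which are the familiar confinement conditions.

For the multiplicative mapping
$$x_{n+1}x_{n-1}=\frac{a_nx_n+1}{x_n^2},\qquad a_n\neq0,\tag{3}$$
it is quicker to count poles in the variable $x_1$, as in [12]. The orders of $x_1,\dots,x_6$ are $1,-2,1,0,-1,1$ at $x_1=0$ and $-1,1,-1,0,1,-2$ at $x_1=\infty$. At both points the value of $x_4$ depends on $x_0$.

At any other point, zeros and poles appear only after a first $j$ with $x_j=-1/a_j$. The next four iterates then have orders proportional to $1,-2,1,0$, and $x_{j+4}=-a_j/a_{j+2}^2$. For $j\le4$ there are $d_j$ such points, counted with multiplicity. So
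$$d_2=2,\quad d_3=1+2d_1=3,\quad d_4=2d_2=4,\quad d_5=1+2d_3=7.$$
The iterate $x_6$ has $2+2d_4=10$ poles, and one more at $x_1=-1/a_1$ unless $a_1a_5=a_3^2$. Hence (H) holds with $(p,q)=(4,1)$ and $\bar d_j=j^2/4+\pi_j$, where $\pi$ repeats the values $0,\frac34,1,\frac34$. Time 0 is regular exactly when $a_1a_5=a_3^2$.

Next comes
$$x_{n+1}+x_{n-1}=a_n+\frac{b_n}{x_n},\qquad a_nb_n\ne0,\tag{4}$$
with $k_n=1$. The two points of $B_1$ lie on a curve $x_1=b_1v+O(v^2)$, along which
$$x_3=a_2+(b_2-b_1)v+O(v^2),\qquad x_4=-1/v+O(1),$$
$$x_5=a_4-a_2+(b_1-b_2-b_4)v+O(v^2).$$
Since $a_2\ne0$, they cannot be absorbed before step 5. Thus $d_2,\dots,d_5=1,2,3,5$ and $d_6=8-\nu$ with $\nu\le2$. Hypothesis (H) holds with $\bar d_j=\lceil j^2/6\rceil$ and $(p,q)=(3,2)$. Both points are absorbed, and time 0 is regular, exactly when $x_5\to0$ and $x_4x_5\to b_5$. This means $a_4=a_2$ and $b_5-b_4-b_2+b_1=0$.

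The remaining mappings are the standard discrete Painlevé forms. For d-P$_{\rm I}$,
$$x_{n+1}+x_n+x_{n-1}=a_n+\frac{b_n}{x_n},\qquad b_n\ne0,\tag{5}$$
we have $k_n=2$. Two points of $B_n$ are $(\infty,\infty)$ and the direction $x_{n+1}/x_n=-1$ at that point. They always belong to $A_{n+1}$, and by (R) their multiplicities are $1,1,2$ for $n=1,2,3$. The other two points of $B_1$ lie on $x_1=b_1v+O(v^2)$, along which
$$x_3=-1/v+O(1),\qquad x_4=a_3-a_2+(b_1-b_2-b_3)v+O(v^2).$$
They cannot be absorbed before step 4. So $d_2,d_3,d_4=2,3,6$ and $d_5=11-\nu$ with $\nu\le2$. This gives (H) with $\bar d_j=\lceil j^2/3\rceil$ and $(p,q)=(3,1)$. Time 0 is regular exactly when $a_3=a_2$ and $b_4-b_3-b_2+b_1=0$.

The forms of d-P$_{\rm II}$ and $q$-P$_{\rm III}$ are
$$x_{n+1}+x_{n-1}=\frac{a_nx_n+b_n}{x_n^2-1},\tag{6}$$
$$x_{n+1}x_{n-1}=\frac{(x_n-a_n)(x_n-b_n)}{(1-c_nx_n)(1-x_n/c_n)}.\tag{7}$$
From here on the right-hand sides are assumed to be irreducible fractions, and in (7) we take $a_nb_nc_n\ne0$. In both cases $B_n$ and $A_{n+1}$ are disjoint, so the degree count and the reference sequence are those of (2). (A different sequence is printed for (6) in [6]. With our initial conditions, $x_3$ has four poles where $x_2=\pm1$ and one at $x_1=\infty$, so $d_3=5$.)

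For (6), put $r_n^\pm=(a_n\pm b_n)/2$. The set $B_1$ consists of two points on each of the curves $x_1=\pm1+r_1^\pm v$. To first order, step 2 sends these curves to $x_3=\mp1+(a_2-r_1^\pm)v$. Regularity thus means $r_3^\mp+r_1^\pm=a_2$, that is, $a_3-2a_2+a_1=0$ and $b_3=b_1$.

For (7), $B_1$ consists of $(a_1,0)$, $(b_1,0)$ and $(c_1^{\pm1},\infty)$. Step 2 acts by $x_3x_1=a_2b_2$ on $x_2=0$ and by $x_3x_1=1$ on $x_2=\infty$. Regularity means
$$\{a_3,b_3\}=\{a_2b_2/a_1,\ a_2b_2/b_1\},\qquad c_3\in\{c_1,1/c_1\}.$$
Here and below, a repeated root gives successive points of the curve concerned, and pairs are counted with repetition.

For d-P$_{\rm IV}$ and $q$-P$_{\rm V}$ we allow arbitrary quadratic denominators:
$$(x_{n+1}+x_n)(x_{n-1}+x_n)=\frac{(x_n^2-a^2)(x_n^2-b^2)}{(x_n+z_n)^2-c_n^2},\tag{8}$$
$$(x_{n+1}x_n-1)(x_{n-1}x_n-1)=\frac{(x_n^2+ax_n+1)(x_n^2+bx_n+1)}{(1-c_nx_n)(1-c'_nx_n)},\qquad c_nc_n'\ne0.\tag{9}$$
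Solving for $x_{n+1}$ gives $k_n=3$. Four points of $B_n$ lie above the zeros of the numerator, on $x_n+x_{n+1}=0$ or on $x_nx_{n+1}=1$. By the symmetry of the numerator they belong to $A_{n+1}$. Their multiplicities are $1,2,4$ for $n=1,2,3$. The other two points lie on $x_{n+1}=\infty$, above the zeros of the denominator, and are not in $A_{n+1}$.

Hence $d_2=3$, $d_3=6$ and $d_4=13-\nu\ge11$. This is (H) with $\bar d_j=\lceil 2j^2/3\rceil$ and $(p,q)=(3,1)$. On $x_2=\infty$, step 2 acts by $x_3+x_1=-2z_2$ for (8) and by $x_3x_1=1/(c_2c_2')$ for (9). So $\nu=2$ means, respectively,
$$z_3-2z_2+z_1=0,\quad c_3^2=c_1^2,\qquad\text{or}\qquad \{c_3,c_3'\}=\{c_2c_2'/c_1,\ c_2c_2'/c_1'\}.$$
Regularity of time 0 requires this condition and its shift by one step. Together they also suffice, since (R) then gives $d_5=6+33-16-6=17=\bar d_5$.

The last example belongs to a much larger class. *Every* mapping (1) with $4\le k_n\le k$ satisfies (H) with $\bar d_j=j^2$ and $p=q=1$, because $d(n-1,n+1)=k_n$. By (R), $d_3=1+k_1k_2-\#(B_1\cap A_2)$. So time 0 is regular exactly when $k_1=k_2=4$ and $B_1=A_2$, that is, when all the singularities of step 1 are confined at step 2. This class contains the generic symmetric and asymmetric QRT mappings. It also contains the P$_{\rm VI}$ form
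$$\frac{(x_{n+1}x_n-z_{n+1}z_n)(x_{n-1}x_n-z_{n-1}z_n)}{(x_{n+1}x_n-1)(x_{n-1}x_n-1)}=\frac{(x_n^2+az_nx_n+z_n^2)(x_n^2+bz_nx_n+z_n^2)}{(x_n^2+cx_n+1)(x_n^2+c'x_n+1)},\tag{10}$$
with $z_nz_{n+1}\ne0,1$. Indeed, for generic fixed $x_{n-1}$ the product $x_{n+1}x_n$ has degree 5 in $x_n$. It is infinite at $x_n=\infty$, and it vanishes at $x_n=0$ exactly when $z_{n+1}z_{n-1}=z_n^2$. So $k_n=4$ in that case and $k_n=5$ otherwise. If $k_1=k_2=4$, the points of $B_1$ and of $A_2$ lie on the curves $x_1x_2=z_1z_2$ and $x_1x_2=1$, and they coincide by the symmetry of the quadratic factors. Thus time 0 is regular exactly when $z_2z_0=z_1^2$ and $z_3z_1=z_2^2$.

In all nine cases constant coefficients give no defects. By (I), $\bar d$ is therefore the autonomous degree sequence.

We come to the proof of (I) and (II). Any finite set of classes lives on a single surface, where the intersection form has exactly one positive direction by the Hodge index theorem. Put $L_j=h_j+h_{j+1}$, so that $L_j^2=2$. Let $\mathcal C$ be the convex cone of real classes $X$ with $X^2\ge0$ and $X\cdot L_0\ge0$. It contains every $h_n$.

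Two nonzero elements of $\mathcal C$ have a nonnegative product, which vanishes exactly when they are isotropic and proportional. Furthermore, if $X,Y,L\in\mathcal C$ and $L^2>0$, then
$$(X\cdot Y)\,L^2\le2\,(X\cdot L)(Y\cdot L).\tag{11}$$
Both facts follow from the Cauchy–Schwarz inequality on the negative definite complement of a class of positive square. In particular,
$$L_a\cdot L_b\le(L_a\cdot L_j)(L_j\cdot L_b),\qquad L_j\cdot L_{j+1}\le k+2.\tag{12}$$
Hence $d(a,b)\le(k+2)^{b-a}$ for $a\le b$.

The first step is an exact formula for the excess degree. Define
$$P(z)=(1-z^p)(1-z^q)=\sum_{a=0}^NP_az^a,\qquad \frac1{P(z)}=\sum_{j\ge0}\gamma_jz^j,\qquad \delta_n=\sum_{a=0}^NP_a\,h_{n+a}.$$
We have $\gamma_j\ge0$, $\gamma_0=1$ and $P_a=P_{N-a}$. Also $\sum_aP_a\bar d_{j+a}=\kappa$ for all $j$, so $\kappa$ is a positive integer.

Put $\varepsilon(m,n)=d(m,n)-\bar d_{n-m}$ for $n\ge m$ and $\varepsilon(m,n)=0$ for $n<m$, and let
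$$K(i,j)=\sum_{a,b}P_aP_b\,\varepsilon(i+a,j+b).$$
By (H), $\varepsilon(m,n)$ vanishes for $n-m<N$. Therefore $K(i,j)=0$ for $j<i$, and $K(i,i)=\varepsilon(i,i+N)\ge0$. We have
$$h_m\cdot h_n=\bar d_{n-m}+\varepsilon(m,n)+\varepsilon(n,m),$$
and $P(1)=0$. Applying $P$ in both indices gives $\delta_i\cdot\delta_j=K(i,j)+K(j,i)$. Thus
$$K(i,j)=\delta_i\cdot\delta_j\quad(i<j),\qquad K(i,i)=\tfrac12\delta_i^2\ge0.$$
Again by (H),
$$\delta_n\cdot h_{n+a}=\kappa\quad(0<a<N),\qquad \delta_n\cdot h_n=\delta_n\cdot h_{n+N}=\kappa+\varepsilon(n,n+N).\tag{13}$$
So each $\delta_n$ is a nonzero element of $\mathcal C$, and $K\ge0$ everywhere.

Now $\varepsilon(m,n)$ vanishes for large $m$ and for small $n$, so the definition of $K$ can be inverted by finite sums. Inverting in the first index gives
$$h_m\cdot\delta_j=\kappa+\sum_{i=m}^j\gamma_{i-m}K(i,j)\ \ge1\qquad(j\ge m).\tag{14}$$
Inverting in the second index as well, and using $P_a=P_{N-a}$, gives
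$$d(m,n)=\bar d_{n-m}+\sum_{m\le i\le j\le n-N}\gamma_{i-m}\,\gamma_{n-N-j}\,K(i,j).\tag{15}$$
Every term is nonnegative, which proves the inequality (I).

Formula (15) also shows that *$t$ is regular exactly when $\delta_t\cdot\delta_{t+1}=0$*. Indeed, this product occurs with coefficient 1 in $\varepsilon(t,t+N+1)$, and if it vanishes then $K(t,t)$ and $K(t+1,t+1)$ vanish too. Consequently, if $r=0$ and $n>m+N$, the classes $\delta_m,\dots,\delta_{n-N}$ are isotropic and proportional, and equality holds in (I).

The second step is a convexity property. The polynomial $Q(z)=P(z)/(1-z)^2$ is palindromic and has nonnegative integer coefficients $Q_a$. Put
$$H_n=\sum_{a=0}^{N-2}Q_a\,h_{n+1+a}\in\mathcal C,\qquad u_n=H_{n+1}-H_{n-1}.$$
Then
$$H_{n+1}-2H_n+H_{n-1}=\delta_n,\qquad u_{n+1}-u_n=\delta_n+\delta_{n+1}.$$
So for every $X\in\mathcal C$ the sequence $X\cdot H_j$ is convex and the sequence $X\cdot u_j$ is nondecreasing.

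We can locate the sign change of the latter. Write $u_n=\sum_aU_ah_{n+a}$, where $U(z)=(z^2-1)Q(z)$. Then $U_N=1$ and $U_{N-a}=-U_a$, so (13) gives $\delta_n\cdot u_n=0$. The polynomial $U$ is divisible by each of $z^p-1$ and $z^q-1$, so it annihilates $\pi$. By antisymmetry, $\sum_aU_aa^2=NU'(1)=2pqN$. Hence
$$h_n\cdot u_n=-h_{n+N}\cdot u_n=\kappa N+\varepsilon(n,n+N)>0.$$
By monotonicity,
$$h_m\cdot u_j>0\ \ (j\ge m),\qquad h_n\cdot u_j<0\ \ (j\le n-N),\qquad \delta_i\cdot u_j\le0\ \ (j\le i).\tag{16}$$

This settles the equality case of (I). Suppose $\varepsilon(m,n)=0$ with $M=n-N>m$. By (15), $\delta_m\cdot\delta_M=0$, so $\delta_m$ and $\delta_M$ are proportional. Therefore
$$0=\delta_m\cdot(u_M-u_m)=\sum_{j=m}^{M-1}\delta_m\cdot(\delta_j+\delta_{j+1}).$$
All the $\delta_j$ with $m\le j\le M$ are then isotropic and proportional, and $r=0$.

The third step describes the effect of one defect $t$. From now on $\theta$ and $C$ denote positive constants depending only on $\bar d,p,q,k$, which may change from line to line.

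The class $o=\delta_t+\delta_{t+1}=u_{t+1}-u_t$ belongs to $\mathcal C$, and $o^2\ge2$ by integrality. By (12), all products among $o$, $u_{t+1}$, $H_t$ and $H_{t+1}$ are bounded by such a constant. So (11) gives
$$X\cdot H_t\le C\,X\cdot o,\qquad X\cdot H_{t+1}\le C\,X\cdot o\qquad(X\in\mathcal C).\tag{17}$$
We claim that, for nonzero $X,Y\in\mathcal C$,
$$X\cdot u_t\ge0\ge Y\cdot u_{t+1}\quad\Longrightarrow\quad X\cdot Y\ge\theta\,(X\cdot o)(Y\cdot o).\tag{18}$$
To see this, normalise so that $X\cdot o=Y\cdot o=1$, and put $W=X-Y$. Then $W\cdot o=0$ and $-W^2\le2X\cdot Y$. Also
$$W\cdot u_{t+1}=X\cdot u_t+1-Y\cdot u_{t+1}\ge1.$$
The Cauchy–Schwarz inequality in $o^\perp$ gives
$$1\le 2\,(X\cdot Y)\left[\frac{(u_{t+1}\cdot o)^2}{o^2}-u_{t+1}^2\right]\le C\,X\cdot Y,$$
which proves (18). Nothing has been assumed about the fate of the points that escape absorption. In particular, no later confinement can cancel the effect of the defect.

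We can now prove the lower bound in (II). If $r=0$ it follows from (I), since $\bar d_j\ge\theta j^2$. Suppose $r\ge1$ and put $F(j)=h_m\cdot H_j\ge0$. For $j\ge m$, (14) and (16) show that the integers
$$F(j+1)-F(j)=\tfrac12h_m\cdot(u_j+\delta_j),\qquad F(j+1)-2F(j)+F(j-1)=h_m\cdot\delta_j$$
are both at least 1. Hence $F(m+g)\ge g^2/2$ for $g\ge0$. The hypothesis and the definitions are symmetric under time reversal, so also $h_n\cdot H_{n-N-g}\ge g^2/2$. In particular,
$$F(t_1+1)\ge g_0^2/2,\qquad h_n\cdot H_{t_r}\ge g_r^2/2.\tag{19}$$

Let $t=t_i$ and $j\ge t+1$. By (16), we may apply (18) to $X=h_m$ and $Y=\delta_j$. The product $\delta_j\cdot o$ is a positive integer, so with (17) we obtain
$$h_m\cdot\delta_j\ge\theta\,F(t_i+1).$$
Sum this lower bound on the second difference twice, using $F(t_i+1)\ge F(t_i)$. The result is
$$F(t_{i+1}+1)\ge(1+\theta g_i^2)\,F(t_i+1).\tag{20}$$
At the last defect, apply (18) instead to $X=h_m$ and $Y=h_n$, which (16) also allows. With (17) this gives
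$$d(m,n)\ge\theta\,F(t_r+1)\,(h_n\cdot H_{t_r}).$$
Combining this with (19) and (20),
$$d(m,n)\ge\theta\,g_0^2\,g_r^2\prod_{i=1}^{r-1}(1+\theta g_i^2).$$
The lower bound in (II) follows after decreasing $\theta$.

For the upper bound, (12) gives
$$d(m,n)\le L_m\cdot L_{n-1}\le C\prod_{i=0}^rL_{t_i+1}\cdot L_{t_{i+1}+1}.$$
If $g_i=1$, the corresponding factor is at most $k+2$. If $g_i\ge2$, the classes $\delta_j$ with $t_i<j\le t_{i+1}$ are isotropic and proportional. By (15) the factor is then $\bar d_{g_i+1}+2\bar d_{g_i}+\bar d_{g_i-1}\le Cg_i^2$. This completes the proof.

We now draw the consequences, taking $\theta\le1$ and $C\ge e^2$ in (II). Let $E=\limsup_{n\to\infty} n^{-1}\log d_n$ be the algebraic entropy, and let $\rho$ be the upper density of the defects among the positive integers. The gaps add up to less than $n$, so their product is at most $(n/(r+1))^{r+1}$. Since $x\log(C/x^2)$ increases on $(0,1]$, (II) gives
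$$\rho\,\log(1+\theta)\ \le\ E\ \le\ \rho\,\log(C/\rho^2),\tag{21}$$
where the right side is read as 0 for $\rho=0$. Thus *the entropy vanishes if and only if the defects have density zero*.

Both orders of magnitude in (21) occur. In mapping (2) with $b_n=1$ any set of defects can be realised, because the second difference of $a_n$ can be prescribed freely. One defect every $G$ steps gives $E=2\rho\log(1/\rho)+O(\rho)$. A block of $G$ consecutive defects every $G^2$ steps gives $E=O(\rho)$.

Formula (21) gives a precise form to the assertion of [6]. If the first opportunity for confinement is missed at a set of times of positive upper density, the entropy is positive, whatever happens to the singularities afterwards. This includes every late confinement that recurs periodically.

For (2)–(10), regularity is a finite set of polynomial equations in neighbouring coefficients. With almost periodic coefficients, a single defect therefore recurs with bounded gaps and forces $E>0$. With stationary ergodic random coefficients, $\rho$ is almost surely the probability of a defect, by the ergodic theorem. So $E>0$ almost surely, unless the confinement conditions hold almost surely at all times.

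Polynomial growth is much more restrictive than zero entropy. *If there are finitely many defects among the positive integers, $d_n$ lies between two positive multiples of $n^2$. If there are infinitely many, $d_n/n^4$ is unbounded.*

The first statement is immediate from (II). For the second, expanding the product shows that any group of gaps with sum $G$ satisfies $\prod(1+\theta g_i^2)\ge\theta^2G^2/2$. Choose defects $t\ge1$ and $t'\ge2t$, put $n=2t'+N$, and split the gaps into three groups at $t$ and $t'$. Then $d_n$ is at least a fixed positive multiple of $t^2n^4$, and $t$ can be taken arbitrarily large.

The threshold $n^4$ is sharp. Given any sequence $\omega_n\to\infty$, choose the defects successively so that $\omega_n\ge C^{i+2}(g_0\cdots g_{i-1})^2$ for all $n\ge t_{i+1}$. Bounding the last two gaps in (II) by $n$ gives $d_n\le\omega_nn^4$ for large $n$, although the confinement conditions fail infinitely often.

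Other growth laws can be read from the following consequence of (II):
$$\log d_n=2\sum_{i=0}^r\log g_i+O(r+1).\tag{22}$$
Place the defects at the integers $\lceil2^{\lambda^i}\rceil$, with $\lambda>1$. Then $r=O(\log\log n)$, and
$$\log d_n=\frac{2\lambda}{\lambda-1}\log t_r+2\log g_r+O(\log\log n).$$
The upper limit of $\log d_n/\log n$ is approached along $n=2t_r$ and equals $4+2/(\lambda-1)$.

Intermediate growth occurs for the explicit mapping
$$x_{n+1}+x_{n-1}=\frac{\lfloor\sqrt n\rfloor}{x_n}+\frac1{x_n^2},\qquad n\ge1.$$
For large $n$ the second difference of $\lfloor\sqrt n\rfloor$ is nonzero exactly at $n=i^2-1$ and $n=i^2$. The gaps thus alternate between 1 and $2i$, and (22) gives
$$\log d_n=\sqrt n\,\log n+O(\sqrt n).$$
Altogether, the values of $\limsup\,\log d_n/\log n$ attained by mapping (2) form exactly the set $\{2\}\cup[4,\infty]$.

To conclude, the coincidence of degrees observed in [6] is the equality case of an inequality valid for arbitrary coefficient sequences. For all nine mappings, and for every three-point mapping with $4\le k_n\le k$, the distribution of the confinement failures determines the growth up to a bounded factor per failure. Confinement at all large times is necessary and sufficient for growth $O(n^4)$. Confinement on a set of times of density one is necessary and sufficient for zero entropy.

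We do not claim that every deautonomisation of every QRT mapping satisfies (H), and the nondegeneracy assumptions cannot simply be dropped. For instance, if $a_n\equiv0$ in (4), the product $x_nx_{n+1}$ obeys a linear equation, and the degrees grow at most linearly for every sequence $b_n$. Our estimates also concern generic initial data, whereas [13] treats all nonconstant rational solutions for its rational coefficients. The best values of $\theta$ and $C$, and with them the least entropy compatible with a given density of defects, remain to be found.

&nbsp;

**References**

[1] B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. 67 (1991) 1825.

[2] A. Ramani, B. Grammaticos and J. Hietarinta, Phys. Rev. Lett. 67 (1991) 1829.

[3] G.R.W. Quispel, J.A.G. Roberts and C.J. Thompson, Physica D 34 (1989) 183.

[4] J. Hietarinta and C.-M. Viallet, Phys. Rev. Lett. 81 (1998) 325.

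[5] M.P. Bellon and C.-M. Viallet, Comm. Math. Phys. 204 (1999) 425.

[6] Y. Ohta, K.M. Tamizhmani, B. Grammaticos and A. Ramani, *Singularity confinement and algebraic entropy: the case of the discrete Painlevé equations*, arXiv:solv-int/9910007.

[7] T. Takenawa, J. Phys. A 34 (2001) 10533.

[8] H. Sakai, Comm. Math. Phys. 220 (2001) 165.

[9] T. Mase, *Studies on spaces of initial conditions for nonautonomous mappings of the plane*, arXiv:1702.05884.

[10] J. Hietarinta and C.-M. Viallet, Chaos Solitons Fractals 11 (2000) 29.

[11] A. Stokes, T. Mase, R. Willox and B. Grammaticos, *Deautonomisation by singularity confinement and degree growth*, arXiv:2306.01372.

[12] R.G. Halburd, Proc. R. Soc. A 473 (2017) 20160831.

[13] R.G. Halburd and R.J. Korhonen, *Three approaches to detecting discrete integrability*, arXiv:1704.07927.

[14] M. Abboud and J. Xie, *Dynamical degrees of twisted rational maps*, arXiv:2608.09275.

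[15] N.-B. Dang and G. Tiozzo, *A central limit theorem for the degree of a random product of Cremona transformations*, arXiv:2003.12807.

[16] S. Cantat, Ann. of Math. 174 (2011) 299.

[17] J. Xie, Duke Math. J. 164 (2015) 903.
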